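\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bd}{\partial\fP_p\cap\cO}
\newcommand{\hbd}{\partial\widehat{\fP}_p\cap\widehat{\cO}}
\newcommand{\hv}{\widehat v}
\newcommand{\tg}{\widetilde g}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\col}{col}

\title[Convex level slices: a short proof]
{Free polynomials with convex level slices:\\ a short proof}
\author{Claude}
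\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of the theorem of Dym, Helton and McCullough
on symmetric matrix polynomials $p(a,x)$ in noncommuting variables whose
slices $\{X:p(A,X)\succ0\}$ are convex: subject to nondegeneracy
conditions, $p$ is a concave quadratic in $x$. One of the original
hypotheses turns out to be superfluous. Another, the density of full rank
points, has to be taken in the form in which the original proof uses it.
An example shows that the theorem fails with the printed wording.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short, self-contained proof of the main result of
\cite{DHM}, stated below as Theorem \ref{thm:main}. It concerns symmetric
matrix polynomials $p(a,x)$ in two classes of noncommuting variables for
which the sets
\[
 \fP_p^A=\{X:p(A,X)\succ0\}
\]
are convex for many tuples of matrices $A$. The conclusion is that $p$ is
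affine linear in $x$ minus a weighted sum of squares of terms linear in $x$.

The idea is to couple a boundary point $(A,X)$, at which $p$ has a one
dimensional kernel, to a point $(B,Y)$ at which $p$ is positive definite.
The tuple $A\oplus B$ is held fixed, and $x$ moves along the line
\begin{equation}\label{eq:line}
 X_j(t)=\begin{bmatrix}X_j&tH_j^T\\ tH_j&Y_j\end{bmatrix}.
\end{equation}
If the middle matrix of the Hessian of $p$ had a positive eigenvalue at
$(B,Y)$, then for suitable $H$ and small $t\ne0$ both $X(t)$ and $X(-t)$
would lie in $\fP_p^{A\oplus B}$. Their midpoint does not. So the middle
matrix is negative semidefinite, and the theorem can be read off from it.

The statement in \cite{DHM} needs one correction. It assumes that full rank
points are dense in the algebraic boundary, whereas its proof uses their
density in the \emph{detailed} algebraic boundary, where a kernel vector is
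recorded too. With the former assumption the statement is false
(Proposition \ref{prop:example}). We prove it with the latter.

\subsection{Free polynomials and evaluations}
Fix freely noncommuting symmetric variables $a=(a_1,\dots,a_{\tg})$ and
$x=(x_1,\dots,x_g)$. For a word $w$ in these letters, $w^T$ is the reversed
word and $|w|$ is its degree in $x$. Throughout,
\[
 p=\sum_w C_w\,w,\qquad C_w\in\RR^{\kappa\times\kappa},\quad C_{w^T}=C_w^T,
\]
is a \df{symmetric} matrix polynomial of degree $d$ in $x$.

Let $\bS_n$ be the space of real symmetric $n\times n$ matrices. A
\df{point} of size $n$ is a pair $(A,X)\in\bS_n^{\tg}\times\bS_n^g$, and
$p(A,X)=\sum C_w\otimes w(A,X)$. This matrix acts on vectors
$v=\col(v_1,\dots,v_\kappa)$ with $v_k\in\RR^n$. We identify
$\RR^\kappa\otimes(\RR^n\oplus\RR^m)$ with
$\RR^{\kappa n}\oplus\RR^{\kappa m}$, so that evaluation respects direct
sums. The symbols $\succ0$ and $\succeq0$ mean positive definite and
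positive semidefinite.

\subsection{Related results and remarks}
That convex free polynomials are quadratic is due to Helton and McCullough
\cite{HM}. Polynomials $p(a,x)$ that are convex \emph{as functions} of $x$
are described in \cite{HHLM,JKMMP,BHM}. Convexity of level sets is a weaker
assumption. It is treated in \cite{BM} for $p=a-f(x)$, and in \cite{HKMV,V},
by way of realization and factorization theory, for polynomials without the
variables $a$. For Theorem \ref{thm:main} itself we know of no proof other
than that of \cite{DHM}.

Several ingredients below are borrowed. The middle matrix comes from
\cite{CHSY}, and the use of its zero diagonal blocks to bound the degree
from \cite{HM}. The construction of a good boundary point in Lemma
\ref{lem:point}, and the use of a Schur complement at such a point, follow
\cite[Sections 4 and 5]{BM} and \cite[Sections 5 and 6]{DHM}. Averaging
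$X(t)$ and $X(-t)$ is a standard device in matrix convexity. The closest
use of it is in \cite[Section 2]{BHM}, which builds on \cite{JKMMP,PTD}.
There the substitution \eqref{eq:line} isolates the middle matrix of a
polynomial already known to be convex and quadratic in $x$.

What is added here is that this substitution works for level sets, in any
degree, when one summand is on the boundary and the other is in the
interior. The blocks $H_j$ are under no symmetry constraint, so every vector
in the domain of the middle matrix is reached. As a result the separating
hyperplane, the relaxed Hessian, the polynomial congruences, the CHSY lemma
and the eigenvalue counts of \cite{DHM} are not needed. The only tool beyond
linear algebra is the implicit function theorem.

\subsection{Reader's guide}
Section \ref{sec:general} contains the remaining definitions and the
statement of Theorem \ref{thm:main}. The counterexample to the printed
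wording is in Section \ref{sec:example}; nothing later depends on it. The
proof of the theorem takes up Sections \ref{sec:sums}--\ref{sec:proof},
and its main step is Proposition \ref{prop:key}.

\section{The general theorem}\label{sec:general}

Apart from the word \emph{tail}, the terminology of this section is that of
\cite{DHM}.

\subsection{Chip sets and highest degree terms}
Call a word $\beta=x_jw$ a \df{tail} of $p$ if $C_{u\beta}\ne0$ for some
(possibly empty) word $u$. In that case $w$ is a (right) \df{chip} of $p$.
The finite set of tails is denoted $\cB$, and the span of the chips is the
\df{chip space} $\cC_p$. Cutting each word just before its first $x$ gives
\[
 p=p(a,0)+\sum_{\beta\in\cB}\varphi_\beta(a)\,\beta,\qquad
 \varphi_\beta=\sum_{|\sigma|=0}C_{\sigma\beta}\,\sigma .
\]
The \df{highest degree terms of $p$ majorize at $A$} if the range of every
$\varphi_\beta(A)$ is contained in
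\[
 \cW(A)=\sum_{\gamma\in\cB,\ |\gamma|=d}\range\varphi_\gamma(A).
\]
Since $\varphi_\beta(A\oplus B)=\varphi_\beta(A)\oplus\varphi_\beta(B)$,
majorization at $A\oplus B$ implies majorization at $B$.

\subsection{Positivity sets, full rank and domination}
The \df{positivity set} $\fP_p$ consists of the points, of all sizes, with
$p(A,X)\succ0$. A \df{free open semialgebraic set} $\cO$ is the positivity
set of some symmetric matrix polynomial. We use only that $\cO$ is open and
closed under direct sums. (Topological terms apply to each size separately.)
Put
\[
 \cO^A=\{X:(A,X)\in\cO\},\qquad
 \widehat\cO=\{(A,X,v):(A,X)\in\cO,\ v\ne0\},
\]
and let $\pi_1(A,X)=A$. The \df{algebraic boundary} and the \df{detailed
algebraic boundary} of $\fP_p$ are
\begin{align*}
 \partial\fP_p&=\{(A,X):p(A,X)\succeq0,\ \ker p(A,X)\ne\{0\}\},\\
 \partial\widehat\fP_p&=\{(A,X,v):p(A,X)\succeq0,\ p(A,X)v=0,\ v\ne0\}.
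\end{align*}

A point of size $n$ is a \df{full rank point} if the derivative there of the
evaluation map $p:\bS_n^{\tg}\times\bS_n^g\to\bS_{\kappa n}$ is onto. A set
$\Omega$ of triples is \df{$\cC_p$ dominating} for $\widehat\cO$ if every
row $q\in\cC_p^{1\times\kappa}$ that satisfies $q(A,X)v=0$ on $\Omega$ also
does so on $\widehat\cO$.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $p(a,x)$ be a symmetric $\kappa\times\kappa$ matrix polynomial and $\cO$
a free open semialgebraic set. Assume that
\begin{enumerate}[\rm(a)]
 \item $\fP_p^A\cap\cO^A$ is convex whenever $A\in\pi_1(\bd)$;
 \item every triple in $\hbd$ is a limit of triples $(A,X,v)\in\hbd$ with
   $(A,X)$ a full rank point;
 \item $\cO$ is not empty;
 \item the highest degree terms of $p$ majorize at every $A\in\pi_1(\bd)$;
 \item $\hbd$ is $\cC_p$ dominating for $\widehat\cO$.
\end{enumerate}
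Then $p$ has degree at most two in $x$, and
\begin{equation}\label{eq:form}
 p(a,x)=\ell(a,x)-S(a,x)^TR(a)S(a,x),
\end{equation}
where, for some positive integer $\rho$,
\begin{enumerate}[\rm(i)]
 \item $\ell$ is a symmetric $\kappa\times\kappa$ polynomial, affine linear
   in $x$;
 \item $R$ is a $\rho\times\rho$ polynomial in $a$, and $R(A)\succeq0$ for
   all $A\in\pi_1(\bd)$;
 \item $S$ is a $\rho\times\kappa$ polynomial, linear in $x$.
\end{enumerate}
If no word $\tau^Tx_k\omega x_j\sigma$, with $\tau,\omega,\sigma$ words in
$a$ and $\omega$ nonempty, occurs in $p$, then $R$ can be taken to be a
constant positive semidefinite matrix.
\end{theorem}

\begin{remark}\label{rem:compare}
Hypotheses (a), (d), (e) and all the conclusions are those of
\cite[Theorem 2.5]{DHM}. In place of (b) and (c), that statement has
\begin{enumerate}
 \item[(b$_0$)] the full rank points of $\bd$ are dense in $\bd$;
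 \item[(c$_0$)] $\pi_1(\bd)$ has nonempty interior at some size
   $N\ge\sum_{j=0}^{\tilde d}\tg^{\,j}$, where $\tilde d$ is the degree of
   $p$ in $a$.
\end{enumerate}
Evidently (c$_0$) implies (c), and (b) implies (b$_0$).

Step 1 of \cite[Section 12]{DHM} invokes the density hypothesis to replace a
boundary triple by a nearby full rank one, \emph{vector included}. That is
(b). It does not follow from (b$_0$), because the kernel can shrink under
perturbation. The proof below needs (b) only through (b$_0$) and the
existence of a single dominating triple in $\hbd$ of full rank, which is part
of what that step asserts. So it covers every case in which the argument of
\cite{DHM} is valid.

The distinction disappears when all points of $\bd$ have full rank. This is
so in both applications made in \cite{DHM}, its Theorems 1.2 and 1.3
(in the second, after shrinking $\epsilon$ so that $r>0$ on
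$(-\epsilon,\epsilon)$).
\end{remark}

\section{The full rank hypothesis}\label{sec:example}

Take $\tg=4$, $g=1$ and $\kappa=2$, and let $\cO$ be the set of all points.
Put
\[
 f=a_1-x^2,\qquad r=x^2-6x+(a_2-3)^2+a_2a_1a_2+1,\qquad c=a_3a_4,
\]
and
\begin{equation}\label{eq:example}
 p=\begin{bmatrix}1&c^T\\0&1\end{bmatrix}
   \begin{bmatrix}f&0\\0&r\end{bmatrix}
   \begin{bmatrix}1&0\\c&1\end{bmatrix}
  =\begin{bmatrix}f+c^Trc&c^Tr\\ rc&r\end{bmatrix}.
\end{equation}

\begin{proposition}\label{prop:example}
The polynomial \eqref{eq:example} satisfies {\rm(a), (b$_0$), (c$_0$), (d)}
and {\rm(e)}, but not the conclusion of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Expanding the right side verifies that
\begin{equation}\label{eq:certificate}
 r=a_2fa_2+(x+a_2-3)^2+(xa_2-1)^T(xa_2-1).
\end{equation}
Hence $r\succeq0$ wherever $f\succeq0$. Also $r\succ0$ wherever $f\succ0$,
since a vector $u$ in the kernel of $r(A,X)$ then satisfies $A_2u=0$ and
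$u=XA_2u$. By \eqref{eq:example},
\[
 \fP_p=\{X^2\prec A_1\},\qquad
 \partial\fP_p=\{A_1-X^2\text{ is positive semidefinite and singular}\}.
\]
We take the hypotheses in order.

\smallskip\noindent
(a) The set $\{X:X^2\prec A_1\}$ is convex, because $X\mapsto\|Xu\|^2$ is
convex for each $u$.

\smallskip\noindent
(b$_0$) Fix $A_1$ and $X$ of size $n$. Membership in $\partial\fP_p$ does not
involve $A_2,A_3,A_4$, and full rank means that some minor of the Jacobian,
a polynomial in their entries, is nonzero. So it is enough to find one full
rank choice of these three matrices. Take $A_2=0$, $A_3=I$ and
$A_4=\operatorname{diag}(1,\dots,n)$. There $r=(X-3I)^2+I$ is invertible, and
the derivatives with respect to $a$ in the direction $E\in\bS_n^4$ are
\[
 f'=E_1,\qquad r'=-6E_2,\qquad c'=E_3A_4+E_4 .
\]
Here $c'$ ranges over all $n\times n$ matrices, since $E_3A_4-A_4E_3$ ranges
over all skew symmetric ones. Thus the blocks $p_{22}'=r'$,
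$p_{21}'=r'c+rc'$ and $p'_{11}=f'+(c^Trc)'$ can be prescribed one after
another.

\smallskip\noindent
(c$_0$) At every size, $\pi_1(\partial\fP_p)$ contains all $A$ with
$A_1\succ0$; take $X=A_1^{1/2}$.

\smallskip\noindent
(d) Here $d=2$. The value at $(A,I)$ of the part of $p$ of degree two in $x$
is congruent to $(-I)\oplus I$, and its range lies in $\cW(A)$. So $\cW(A)$
is the whole space.

\smallskip\noindent
(e) The chips are $1,x,c,xc$. Let $\lambda$ be either of the two real roots
of $\lambda^2-3\lambda+1=0$, and let $\mu\in\RR$. At the point
$A=(\lambda^2,3-\lambda,\mu,1)$, $X=\lambda$ of size one, $f=0$, and $r=0$ by
\eqref{eq:certificate}. So $(A,X,v)\in\partial\widehat\fP_p$ for every
$v\ne0$. If $q\in\cC_p^{1\times2}$ annihilates these triples, then each entry
of $q$ is a combination of $1,x,c,xc$ that vanishes for two values of $x$
and all values of $c$. Hence $q=0$.

\smallskip
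Finally, the conclusion of the theorem would make $X\mapsto p(A,X)$ concave
for each of the scalar tuples $A$ just used. But the $(2,2)$ entry of
$p(A,X)$ is $X^2-6X$ plus a constant.
\end{proof}

\section{Direct sums and linear independence}\label{sec:sums}

We turn to the proof of Theorem \ref{thm:main}. If $d\le1$, take $\ell=p$,
$R=0$ and $S=0$. So \emph{from now on {\rm(a)--(e)} are in force and
$d\ge2$.} The first lemma is well known.

\begin{lemma}\label{lem:faithful}
Let $\cU$ be a nonempty open set of points that is closed under direct sums.
A matrix polynomial $q$ that vanishes on $\cU$ is zero.
\end{lemma}

\begin{proof}
We may assume that $q$ is scalar. Suppose $q\ne0$, and let $z_1\cdots z_k$ be
a longest word in $q$. Choose $n>k$ such that $\cU$ has points of size $n$.
The entries of $q(A,X)$ are ordinary polynomials that vanish on an open set,
so $q$ vanishes at all points of size $n$. With $e_1,\dots,e_n$ the standard
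basis, substitute $\sum_{i:\,z_i=z}(e_ie_{i+1}^T+e_{i+1}e_i^T)$ for each
variable $z$. The $(1,k+1)$ entry of the resulting value of $q$ is the
coefficient of $z_1\cdots z_k$, a contradiction.
\end{proof}

Call a triple $(A,X,v)$ \df{independent} if the vectors $w(A,X)v_k$, for $w$
a chip and $1\le k\le\kappa$, are linearly independent. Equivalently,
$q(A,X)v\ne0$ for each nonzero $q\in\cC_p^{1\times\kappa}$. This is an open
condition.

\begin{lemma}\label{lem:point}
There is an independent triple $(A,X,v)\in\hbd$ such that $v$ is a unit vector
spanning $\ker p(A,X)$. Moreover, $\bd$ lies in the closure of
$\fP_p\cap\cO$. In particular, neither of these two sets is empty.
\end{lemma}

\begin{proof}
By (c), (e) and Lemma \ref{lem:faithful}, the only
$q\in\cC_p^{1\times\kappa}$ that annihilates all triples in $\hbd$ is $0$.
As $\cC_p^{1\times\kappa}$ is nonzero and finite dimensional, the same is true
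of some nonempty finite family of these triples. Their direct sum
$(A,X,v)\in\hbd$ is independent. By (b) we may assume that $(A,X)$ is a full
rank point. Normalize so that $\|v\|=1$.

By the implicit function theorem, $p$ maps every neighborhood of a full rank
point onto a neighborhood of its value. So arbitrarily near $(A,X)$ there are
points $(A',X')$ with
\[
 p(A',X')=p(A,X)+\varepsilon(I-vv^T)\quad\text{for some }\varepsilon>0 .
\]
This matrix is positive semidefinite with kernel $\RR v$. When $(A',X')$ is
near enough, it lies in $\cO$ and $(A',X',v)$ is independent. This proves the
first assertion.

The same argument with $\varepsilon I$ in place of $\varepsilon(I-vv^T)$ shows
that each full rank point of $\bd$ is a limit of points of $\fP_p\cap\cO$.
By (b), these full rank points are dense in $\bd$.
\end{proof}

\section{Negativity of the middle matrix}\label{sec:middle}

For tails $\alpha,\beta\in\cB$, define $\kappa\times\kappa$ polynomials
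\[
 \Phi_\beta=\sum_uC_{u\beta}\,u,\qquad
 Z_{\alpha\beta}=\sum_uC_{\alpha^Tu\beta}\,u,
\]
where $u$ runs over all words in $(a,x)$. Let $\Phi$ be the block row
$(\Phi_\beta)$. The symmetric block matrix $Z=(Z_{\alpha\beta})$ is the
\df{middle matrix}. (It is half the middle matrix of the Hessian of $p$ in
$x$.) Counting degrees gives
\begin{equation}\label{eq:zero}
 Z_{\alpha\beta}=0\quad\text{if }|\alpha|+|\beta|>d .
\end{equation}
Splitting off from $u$ its longest initial word in $a$ alone gives
\begin{equation}\label{eq:Phi}
 \Phi_\beta=\sum_{u:\,u\beta\in\cB}\varphi_{u\beta}\,u,
 \qquad\text{and so}\quad\Phi_\gamma=\varphi_\gamma\ \text{ if }|\gamma|=d .
\end{equation}

\begin{lemma}\label{lem:expand}
Let $(A,X)$ and $(B,Y)$ be points of sizes $n$ and $m$, let $p(A,X)v=0$, and
let $H_1,\dots,H_g$ be $m\times n$ matrices. With $X(t)$ as in
\eqref{eq:line}, put $F(t)=p(A\oplus B,X(t))$ and $\hv=v\oplus0$. Define
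$\xi=\col(\xi_\beta)_{\beta\in\cB}$ by
\begin{equation}\label{eq:xi}
 \xi_{x_jw}=\big(I_\kappa\otimes H_jw(A,X)\big)v\in\RR^{\kappa m}.
\end{equation}
Then
\begin{align*}
 F(t)\hv&=t\,\big(0\oplus\Phi(B,Y)\xi\big)+O(t^2),\\
 \langle F(t)\hv,\hv\rangle&=t^2\,\langle Z(B,Y)\xi,\xi\rangle+O(t^3).
\end{align*}
\end{lemma}

\begin{proof}
First, $F(0)\hv=0$. The coefficient of $t^k$ in the value of a word is a sum
over the ways to mark $k$ of its $x$ letters. A marked letter contributes the
off-diagonal part of \eqref{eq:line}, which interchanges the summands $\RR^n$
and $\RR^m$. Every other letter contributes a block diagonal matrix.

Marking one letter amounts to factoring the word as $u\beta$ with
$\beta\in\cB$. The corresponding term sends $\hv$ to
$0\oplus(C_{u\beta}\otimes u(B,Y))\xi_\beta$. Summing gives the first formula,
and shows that $\langle F(t)\hv,\hv\rangle$ has no linear term.

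Marking two letters amounts to factoring the word as $\alpha^Tu\beta$ with
$\alpha,\beta\in\cB$; here $\alpha$ is a tail because $p$ is symmetric. The
corresponding term contributes
$\langle(C_{\alpha^Tu\beta}\otimes u(B,Y))\xi_\beta,\xi_\alpha\rangle$ to the
inner product. Summing gives the second formula.
\end{proof}

\begin{proposition}\label{prop:key}
$Z(B,Y)\preceq0$ for every $(B,Y)\in\fP_p\cap\cO$.
\end{proposition}

\begin{proof}
Let $(A,X,v)$ be the triple provided by Lemma \ref{lem:point}. Then
$(A\oplus B,X\oplus Y)\in\bd$, so (a) and (d) apply to $A\oplus B$. In
particular, the highest degree terms majorize at $B$.

Suppose that $\delta=\langle Z(B,Y)\xi,\xi\rangle>0$ for some vector
$\xi=\col(\xi_\beta)$. Every tail has degree at least one, so by
\eqref{eq:zero} the components $\xi_\gamma$ with $|\gamma|=d$ have no effect
on $\delta$. By \eqref{eq:Phi} and majorization,
\[
 \Phi(B,Y)\xi\in\cW(B)=\sum_{|\gamma|=d}\range\Phi_\gamma(B,Y).
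\]
We can therefore alter those components so that $\Phi(B,Y)\xi=0$.

Since the vectors $w(A,X)v_k$ are linearly independent, the values of each
$H_j$ on them can be assigned at will. Choose $H_1,\dots,H_g$ so that
\eqref{eq:xi} holds. The matrix $F(0)=p(A,X)\oplus p(B,Y)$ is positive
semidefinite with kernel $\RR\hv$. Hence, by Lemma \ref{lem:expand}, in the
decomposition $\hv^\perp\oplus\RR\hv$,
\[
 F(t)=\begin{bmatrix}Q+O(t)&O(t^2)\\ O(t^2)&\delta t^2+O(t^3)\end{bmatrix}
 \qquad\text{with }Q\succ0 .
\]
The Schur complement of the upper left block is $\delta t^2+O(t^3)$. So
$F(t)\succ0$ for all small $t\ne0$, of either sign. As $\cO$ is open, both
$X(t)$ and $X(-t)$ belong to $\fP_p^{A\oplus B}\cap\cO^{A\oplus B}$ for small
$t\neq0$. Their midpoint $X(0)$ does not, because $F(0)\hv=0$. This
contradicts (a).
\end{proof}

\section{Proof of the main result, Theorem \ref{thm:main}}\label{sec:proof}

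Suppose $d\ge3$. Choose a word $w$ with $|w|=d$ and $C_w\ne0$. Factor it at its
first two $x$ letters as $w=\alpha^T\omega\beta$, where $\alpha,\beta\in\cB$,
$|\alpha|=1$ and $|\beta|=d-1$. Since $2(d-1)>d$, equation \eqref{eq:zero}
gives $Z_{\beta\beta}=0$. A semidefinite matrix with a zero diagonal block
vanishes in that block column. So, by Proposition \ref{prop:key},
$Z_{\alpha\beta}$ vanishes on $\fP_p\cap\cO$. This set is open, closed under
direct sums, and nonempty by Lemma \ref{lem:point}. Lemma \ref{lem:faithful}
now gives $Z_{\alpha\beta}=0$. But the coefficient of $\omega$ in
$Z_{\alpha\beta}$ is $C_w\ne0$. Hence $d=2$.

Let $\cB_1$ be the set of tails of degree one. Each word of $p$ of degree two
in $x$ is uniquely of the form $\alpha^T\omega\beta$, with
$\alpha,\beta\in\cB_1$ and $\omega$ a word in $a$. Therefore \eqref{eq:form}
holds with $\ell$ the part of $p$ of degree at most one in $x$, and
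\[
 S=\col(I_\kappa\,\beta)_{\beta\in\cB_1},\qquad
 R=-(Z_{\alpha\beta})_{\alpha,\beta\in\cB_1}.
\]
The polynomial $R$ depends on $a$ alone and is a principal submatrix of $-Z$.
By Proposition \ref{prop:key} it is positive semidefinite on $\fP_p\cap\cO$.
By Lemma \ref{lem:point} and continuity it is positive semidefinite on $\bd$
as well.

Finally, if the middle word $\omega$ is always empty, then $R$ is a constant
matrix. Its value $R\otimes I$ at any point of $\fP_p\cap\cO$ is positive
semidefinite, so $R\succeq0$. \qed

\begin{remark}
The variant with some nonsymmetric $a$ variables, used in
\cite[Section 3]{DHM}, has the same proof. The only change is in Lemma
\ref{lem:faithful}, where a nonsymmetric variable $z$ is replaced by
$\sum_{z_i=z}e_ie_{i+1}^T+\sum_{z_i=z^T}e_{i+1}e_i^T$.
\end{remark}

\end{document}
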